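# Sharp rates for tensor denoising with trend filtering of any order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortelli and van de Geer proved an adaptive oracle inequality for Vitali trend filtering of order $k\le4$. For a $d$-dimensional tensor with $n$ entries and $s$ jumps on a regular grid, it gives the rate $s^{2k-(2k-1)/d}/n$ up to logarithms. We prove a stronger inequality for every $k$, every $d$ and every active set. On regular grids it gives the rate
$$\frac sn(\log es)^{d-1+\frac1{2k}},$$
with an extra factor $\log(en/s)$ when $k\le2$. For $d\ge2$ we prove a matching lower bound for the estimator, logarithms included. If the jumps are only well separated, linear dependence on $s$ fails, and the exact worst-case exponent is $1+(1-1/d)\min\{2k-1,4\}/(2k)$. We also show that the estimator attains the exact minimax $\ell^1$-rate.

## 1 Introduction

We observe a tensor $f^0\in\mathbb R^{n_1\times\dots\times n_d}$, with $n=n_1\cdots n_d$ entries, in Gaussian noise. Ortelli and van de Geer [12] estimate it by least squares with a penalty on the $k$th-order Vitali total variation (TV). Their main theorem covers $k\le4$, and its dependence on the number $s$ of jumps worsens as $k$ and $d$ grow. We remove the restriction on $k$ and determine the true dependence on $s$.

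### 1.1 Literature review: adaptive results and $\ell^1$-rates

For $d=1$ and well-spaced jumps, rates linear in $s$ up to logarithms are known. See [5] for $k=1$, [11] for $k\le4$, and [7] for the constrained estimator of any order.

For $d\ge2$, the exponent of $s$ is $3/2$ in [10] ($d=2$, $k=1$) and $2k-(2k-1)/d$ in [12]. Fang, Guntuboyina and Sen [6] treat a single jump, for $k=1$ and a constraint on the Hardy–Krause variation. Rates linear in the number of pieces are known for shape-constrained estimators [6, 9], where all jumps have the same sign. We know of no such result for jumps of arbitrary sign.

The $\ell^1$-rate in [12] has an exponent of $n$ that depends on $d$. For closely related estimators, [6] obtains $n^{-2/3}(\log n)^{(2d-1)/3}$ when $k=1$, and [8] obtains $n^{-4/5}(\log n)^{(6d-3)/5}$ when $k=2$. Van der Laan [16] obtains $n^{-2k/(2k+1)}$ up to logarithms for higher orders.

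### 1.2 Tools and their origin

Interpolating tensors come from [10, 11, 12], and projection arguments from [5]. Expressing the risk as a distance from the noise to a subdifferential follows [7, 13].

We project on a hyperbolic cross of piecewise polynomials (cf. [1]), refined around the jumps. Hyperbolic crosses are classical in approximation theory. When there are no jumps, our noise bound is a discrete relative of Belinsky's entropy bound [3].

The logarithms in our lower bounds come from an entropy estimate for mixed Sobolev classes. For $d\ge3$ this is a recent result of Bilyk, Neumayer and Ullrich [4]. Subsection 6.2 says exactly what depends on it.

### 1.3 Organization of the paper

Section 2 fixes notation, Section 3 previews the results, and Section 4 describes the dictionary. Section 5 contains the oracle inequality and Section 6 the lower bounds. Sections 7 and 8 treat $\ell^1$-rates and the whole tensor. The longer proofs of lemmas are in the appendices.

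## 2 Model, notation and estimator

Write $[i:j]=\{i,\dots,j\}$ and $[j]=[1:j]$. Positive constants $c,C$, and those implicit in $\asymp$, depend only on $k$ and $d$ unless stated otherwise. Put
$$\beta=k-\tfrac12,\qquad \alpha=\min\{\beta,2\},\qquad \kappa=d-1+\tfrac1{2k},\qquad \tau=\sigma/\sqrt n .$$

We use the normalized inner product $\langle f,g\rangle=n^{-1}\sum_jf(j)g(j)$ and its norm $\|\cdot\|$. The norm $\|\cdot\|_1$ is the unnormalized sum of absolute values. The model with i.i.d. $\mathcal N(0,\sigma^2)$ errors reads
$$Y=f^0+\tau\xi,\qquad \langle\xi,f\rangle\sim\mathcal N(0,\|f\|^2)\ \text{ for all }f .$$

### 2.1 Estimator

Let $1\le k<\min_in_i$ and $I=\prod_i[k+1:n_i]$. Let $D_i$ be $n_i^{k-1}$ times the $k$th backward difference in coordinate $i$. Set $D=D_1\cdots D_d$, so that $Df\in\mathbb R^I$. Define $D^*$ by $\langle D^*w,f\rangle=\sum_{x\in I}w(x)Df(x)$.

Let $P$ be the orthogonal projection on $(\ker D)^\perp$. It is the tensor product of the projections that remove polynomials of degree less than $k$ in each coordinate. The estimator of [12] for the $d$-dimensional margin $Pf^0$ is
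$$\hat f=\hat f_\lambda=\arg\min_f\big\{\|PY-f\|^2+2\lambda\|Df\|_1\big\}.$$
Its optimality condition is
$$\hat f-Pf^0=\tau P\xi-\lambda D^*\hat w,\qquad \hat w\in[-1,1]^I,\qquad \hat w\cdot D\hat f=\|D\hat f\|_1 .\tag{1}$$

### 2.2 Active sets

Let $S\subseteq I$ and $s=|S|$. Choose integers $b_{t,i}\ge1$ such that the boxes
$$R_t=\{x\in\mathbb Z^d:|x_i-t_i|<b_{t,i}\text{ for all }i\},\qquad t\in S,$$
are disjoint and contained in $I$. This is possible for every $S$. With $h_{t,i}=b_{t,i}/n_i$ and $b_{\max}=\max_{t,i} b_{t,i}$, define
$$\Gamma^2=\sum_{t\in S}\prod_ih_{t,i}^{1-2k},\qquad H=1\vee\max_i\sum_{y\in\{t_i:\,t\in S\}}\ \max_{t\in S:\,t_i=y}h_{t,i},$$
$$L=\begin{cases}\log(eb_{\max}),&k\le2\text{ and }S\neq\emptyset,\\ 1,&\text{otherwise.}\end{cases}$$
The quantity $\Gamma$ measures how close the jumps are to each other or to the boundary. The quantity $H$ measures how badly they are aligned. For $S\ne\emptyset$ we have $H\le s$. Since $\sum_t\prod_ih_{t,i}\le1$, Jensen's inequality gives $\Gamma^2\ge s^{2k}$.

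The relative distance to the jumps is $\rho(x)=\max_i|x_i-t_i|/b_{t,i}$ for $x\in R_t$, and $\rho(x)=1$ outside the boxes.

When $n_1=\dots=n_d=\nu$, we single out two cases.

- The *regular grid* is $S=\{k+b,\dots,k+mb\}^d$, where $b=\lfloor(\nu-k)/(m+1)\rfloor\ge1$. With radii $\lceil b/2\rceil$ it has $\Gamma\asymp s^k$ and $H=1$. For $k\le2$ it has $L\asymp\log(en/s)$.
- The set $S$ is *$c_0$-separated* if all $h_{t,i}$ can be given a common value $h\ge c_0s^{-1/d}$. Then $\Gamma\le C(c_0)s^k$ and $H\le s^{1-1/d}$.

## 3 Contributions

- Theorem 5.1 is an oracle inequality for all $k$, $d$ and $S$. Up to constants, it contains the main theorem of [12].
- For regular grids we find the exact rate of the estimator.
- For separated sets we find the exact worst-case exponent of $s$.
- For TV balls we find the exact minimax rate.

### 3.1 Preview of the results

In this subsection $k\ge1$, $d\ge2$ and $n_1=\dots=n_d=\nu$.

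We say that $\hat f$ *has remainder $r$ on $S$* if, for each $\delta\in(0,1)$, with probability at least $1-\delta$ and simultaneously for all tensors $g$,
$$\|\hat f-Pf^0\|^2\le\|g-Pf^0\|^2+4\lambda\|(Dg)_{-S}\|_1+r+C\tau^2\log(1/\delta).$$
Here $(Dg)_{-S}$ is the restriction of $Dg$ to $I\setminus S$.

For signs $q\in\{\pm1\}^S$, extended by zero to $I$, put
$$\mathcal R(S,q)=\sup_{f^0:\ \operatorname{sign}Df^0=q}\ \mathbb E\inf_{\lambda>0}\|\hat f_\lambda-Pf^0\|^2 .$$
A lower bound on $\mathcal R$ applies to every choice of $\lambda$, including data-driven ones.

**Theorem 3.1 (Regular grids).** *Let $S$ be a regular grid. For $\lambda\asymp\tau s^{-\beta}(\log es)^{\kappa/2}$, the estimator has remainder*
$$C\,\frac{\sigma^2s}{n}\,L\,(\log es)^{\kappa}.$$
*Conversely, if $q$ is the checkerboard sign pattern and $\min\{s,n/s\}\ge C$, then*
$$\mathcal R(S,q)\ge c\,\frac{\sigma^2s}{n}\,L\,\big(\log\min\{s,n/s\}\big)^{\kappa}.$$

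*Proof.* See Corollary 5.2 and Subsection 6.3. ∎

The two bounds have the same order for $C\le s\le n^{1-\vartheta}$, for any fixed $\vartheta>0$. For bounded $s$ and $k\ge3$, the rate is $\sigma^2/n$ with no logarithm.

**Theorem 3.2 (Separated sets).** *On every $c_0$-separated set, a suitable $\lambda$ gives the remainder*
$$C(c_0)\,\frac{\sigma^2}{n}\,s^{1+(1-1/d)\alpha/k}\,L\,(\log es)^\kappa .$$
*Conversely, let $s=((k+1)m)^d$ with $m\ge2$, and let $\nu\ge Cs^2$. There are a $c$-separated set $S$ of size $s$ and signs $q$ such that*
$$\mathcal R(S,q)\ge c\,\frac{\sigma^2}{n}\,s^{1+(1-1/d)\alpha/k}.$$

*Proof.* See Corollary 5.2 and Subsection 6.4. ∎

| | $k=1$ | $k=2$ | $k=3$ | $k=4$ | $k\ge5$ |
|---|---|---|---|---|---|
| Regular grids, bound of [12] | $3/2$ | $5/2$ | $7/2$ | $9/2$ | none |
| Regular grids, exact | $1$ | $1$ | $1$ | $1$ | $1$ |
| Worst separated set, exact | $5/4$ | $11/8$ | $4/3$ | $5/4$ | $1+1/k$ |

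*Table 1. The exponent of $s$ for $d=2$.*

**Theorem 3.3 (Minimax $\ell^1$-rate).** *Fix $V,\sigma>0$ and put*
$$r_n=V^{\frac2{2k+1}}\Big(\frac{\sigma^2(\log n)^\kappa}{n}\Big)^{\frac{2k}{2k+1}} .$$
*For large $n$ and $\lambda\asymp r_n/V$,*
$$c\,r_n\le\inf_{\tilde f}\sup_{\|Df^0\|_1\le V}\mathbb E\|\tilde f-Pf^0\|^2\le\sup_{\|Df^0\|_1\le V}\mathbb E\|\hat f-Pf^0\|^2\le C\,r_n ,$$
*where the infimum is over all estimators.*

*Proof.* See Section 7. ∎

For $k=1$ this is the order of the upper bound in [6]. For $k=2$ the power of the logarithm is $(4d-3)/5$, compared with $(6d-3)/5$ in [8].

## 4 Synthesis form

### 4.1 Dictionary

In coordinate $i$, for $x\in\mathbb Z$ and $j\in[n_i]$, let
$$\phi_x(j)=n_i^{1-k}\binom{j-x+k-1}{k-1}1\{j\ge x\}.$$
For $x\in\mathbb Z^d$, let $\phi_x=\phi_{x_1}\times\dots\times\phi_{x_d}$ be the tensor product. For $x\in I$ we have $D\phi_x=1_{\{x\}}$. Hence $f-\sum_xDf(x)\phi_x\in\ker D$ for every $f$. It follows that
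$$z=Pz\quad\Longrightarrow\quad z=D^*U,\ \text{ where }U(x)=\langle z,\phi_x\rangle.\tag{2}$$

For a multi-index $r$, the symbol $\Delta^r\phi_x$ denotes the forward difference with respect to $x$. We write $|r|=\sum_ir_i$.

### 4.2 Dyadic decomposition of the dictionary

In coordinate $i$, the intervals of level $a$ are the nonempty sets
$$\{j\in[n_i]:(l-1)2^{-a}<j/n_i\le l2^{-a}\},\qquad l\in[2^a].$$
Let $\Pi_a$ be the orthogonal projection on the vectors that are polynomials of degree less than $k$ on each of them. For $1\le 2^a<n_i$, put $Q_a=\Pi_{a+1}-\Pi_a$. This is a sum of orthogonal projections $Q_E$ of rank at most $k$, one for each interval $E$ of level $a$.

A *cell of shape* $a=(a_1,\dots,a_d)$ is a product of intervals of levels $a_1,\dots,a_d$. Define $Q_a$ and $Q_E$ for shapes and cells by tensor products. Then
$$P=\sum_aQ_a=\sum_EQ_E,$$
and both sums are orthogonal.

**Lemma 4.1 (Size of the components).** *Let $x,x'\in I$.*

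*(i) For $r\in[0:k]^d$, we have $Q_E\Delta^r\phi_x=0$ unless $x\in E$. Moreover*
$$\|Q_a\Delta^r\phi_x\|\le C2^{-\beta|a|}\prod_i(2^{a_i}/n_i)^{r_i}.$$

*(ii) For $r\in[0:k-1]^d$,*
$$\|\Delta^r\phi_x-\Delta^r\phi_{x'}\|\le C\Big(\prod_in_i^{-r_i}\Big)\max_i\big(|x_i-x_i'|/n_i\big)^{1/2}.$$

*Proof.* See Appendix A. ∎

## 5 Adaptivity

### 5.1 Main result

For $N\ge1$, put $\mu(N)=N^{-\beta}(\log eN)^{d/2}$.

**Theorem 5.1 (Adaptivity of trend filtering of any order).** *Let $k,d\ge1$, and let $S\subseteq I$ and its boxes be arbitrary. Let $N\ge1$ and $M=NH^{\alpha/\beta}$. There is $C_0=C_0(k,d)$ such that, for $\lambda\ge C_0\tau\mu(N)$ and $\delta\in(0,1)$, with probability at least $1-\delta$ and for all $g$,*
$$\|\hat f-Pf^0\|^2\le\|g-Pf^0\|^2+4\lambda\|(Dg)_{-S}\|_1+CL\Big(\lambda^2\Gamma^2+\tau^2s+\tau^2M(\log eM)^{d-1}\Big)+C\tau^2\log\frac1\delta .$$

*Proof.* See Subsection 5.5. ∎

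Since $\mu(N)\to0$, the theorem covers every $\lambda>0$.

**Corollary 5.2 (Optimized tuning).** *Let $S\ne\emptyset$ and $s_*=(\Gamma H^\alpha)^{1/k}$. For $\lambda\asymp\tau\Gamma^{-1}\sqrt{s_*(\log es_*)^\kappa}$, the estimator has remainder $C\tau^2Ls_*(\log es_*)^\kappa$ on $S$.*

*Proof.* Take $M=C's_*(\log es_*)^{1/(2k)}$ and $N=MH^{-\alpha/\beta}$. From $\Gamma^2\ge s\ge H^{\alpha/\beta}$ we get $s_*\ge H^{\alpha/\beta}$, so $N\ge1$. Also
$$\mu(N)\le M^{-\beta}s_*^k\,\Gamma^{-1}(\log eM)^{d/2}.$$
The condition on $\lambda$ therefore holds when $C'$ is large. Apply Theorem 5.1 and use $s\le s_*$. ∎

With the values of $\Gamma$ and $H$ from Subsection 2.2, this proves the upper bounds in Theorems 3.1 and 3.2.

**Remark (Comparison with Theorem 5.2 of [12]).** In the notation of [12], take the radii $\min\{d^-_{i,m},d^+_{i,m}\}$. Then $L\Gamma^2$ is at most the effective sparsity bound given there.

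Put $\bar h=\max_id_{i,\max}/n_i$. A tessellation covers $I$, so $s\bar h^d\ge c$ and $H\le Cs\bar h$. The condition on $\lambda$ in [12] implies $\lambda\ge c\tau\bar h^\beta\sqrt{\log2n}$. This allows the choice $N=C\bar h^{-1}(\log(e/\bar h))^{(d-1)/(2\beta)}$, for which
$$s+M(\log eM)^{d-1}\le Cs(\log es)^{2d-2}\le Cs^{1+(2k-1)(1-1/d)}\le C\lambda^2\Gamma^2/\tau^2 .$$
Thus the inequality of [12] follows, up to constants, for every $k$.

### 5.2 Interpolating tensors

**Lemma 5.3 (Basic inequality).** *Let $q\in\{\pm1\}^S$ satisfy $q_tDg(t)=|Dg(t)|$ on $S$. For every $u\in[-1,1]^I$ with $u=q$ on $S$,*
$$\|\hat f-Pf^0\|^2\le\|g-Pf^0\|^2+4\lambda\|(Dg)_{-S}\|_1+\|\tau P\xi-\lambda D^*u\|^2 .$$

*Proof.* Put $z=\tau P\xi-\lambda D^*u$. By (1),
$$\langle\hat f-Pf^0,\hat f-g\rangle=\langle z,\hat f-g\rangle+\lambda(u-\hat w)\cdot D\hat f+\lambda(\hat w-u)\cdot Dg .$$
The three terms on the right are at most $\frac12(\|z\|^2+\|\hat f-g\|^2)$, $0$ and $2\lambda\|(Dg)_{-S}\|_1$, respectively. Twice the left side equals $\|\hat f-Pf^0\|^2+\|\hat f-g\|^2-\|g-Pf^0\|^2$. ∎

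We will take $u$ to be a fixed interpolating tensor plus a random correction. The fixed part has a closed form for every $k$, so no derivative matching is needed.

**Lemma 5.4 (Interpolating tensor).** *For every $q\in\{\pm1\}^S$ there is $w\in\mathbb R^I$ with*
$$w=q\text{ on }S,\qquad |w|\le1-\rho^\alpha/d,\qquad \|D^*w\|^2\le CL\Gamma^2 .$$

*Proof.* See Appendix B.1. ∎

### 5.3 Antiprojections

Put $\theta=\beta/\alpha\ge1$ and $p=\min\{k,3\}-1$. For a shape $a$ and $t\in S$, let
$$\delta_a=(N2^{-|a|})^\theta,\qquad \eta_{a,t}=\min_i2^{-a_i}/h_{t,i}.$$
Note that $2^{-\beta|a|}=N^{-\beta}\delta_a^\alpha$. We *select* a cell $E$ of shape $a$ in either of two cases:

- $\delta_a\ge1$;
- for some $t\in S$, we have $\eta_{a,t}\le\delta_a$ and $E$ contains a point $x\in R_t$ with $\rho(x)\le\delta_a$.

The first case is the hyperbolic cross. The second refines it near the jumps, where $w$ leaves little room for the noise.

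Let $\mathcal V$ be spanned by the ranges of the selected $Q_E$ and by the tensors $P\Delta^r\phi_t$ with $t\in S$ and $|r|\le p$. Let $A$ be the projection on the orthogonal complement of $\mathcal V$ within the range of $P$.

**Lemma 5.5 (Dimension).** $\dim\mathcal V\le Cs+CLM(\log eM)^{d-1}$.

*Proof.* See Appendix B.2. ∎

**Lemma 5.6 (Bound on the antiprojections).** *For all $x\in I$,*
$$\|A\phi_x\|\le CN^{-\beta}(\log eN)^{(d-1)/2}\rho(x)^\alpha .$$

*Proof.* See Appendix B.4. ∎

### 5.4 The noise

**Lemma 5.7 (Distance to admissible noise).** *There is $C_1=C_1(k,d)$ such that the set*
$$\mathcal K=\{z=Pz:\ |\langle z,\phi_x\rangle|\le C_1\mu(N)\rho(x)^\alpha\text{ for all }x\in I\}$$
*satisfies, with probability at least $1-\delta$,*
$$\operatorname{dist}(P\xi,\mathcal K)^2\le CL\big(s+M(\log eM)^{d-1}\big)+4\log(1/\delta).$$

*Proof.* See Appendix B.5. ∎

### 5.5 Proof of Theorem 5.1

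Take $C_0=dC_1$, and let $z$ be the point of $\mathcal K$ closest to $P\xi$. Given $g$, choose $q$ as in Lemma 5.3 and $w$ as in Lemma 5.4. Set
$$u(x)=w(x)+(\tau/\lambda)\langle z,\phi_x\rangle .$$
Then $|u|\le1$, and $u=q$ on $S$ because $\rho$ vanishes there. By (2),
$$\|\tau P\xi-\lambda D^*u\|\le\tau\|P\xi-z\|+\lambda\|D^*w\| .$$
Lemmas 5.3, 5.4 and 5.7 now give the claim. The event in Lemma 5.7 does not depend on $g$. ∎

## 6 Lower bounds

Throughout this section $d\ge2$ and $n_1=\dots=n_d=\nu$. A *line* is a lattice line in the direction of the first unit vector $e_1$.

We use the one-dimensional discrete B-splines
$$B_{x,b}=\sum_{l=0}^k(-1)^l\binom kl\phi_{x+lb}.$$
The generating function of $B_{x,b}$ is $\nu^{1-k}z^x(1+z+\dots+z^{b-1})^k$. Hence $B_{x,b}$ is nonnegative and supported in $[x,x+kb)$, and
$$\sum_{j\in\mathbb Z}B_{x+jb,b}=(b/\nu)^{k-1},\qquad \|B_{x,b}\|\le C(b/\nu)^\beta.\tag{3}$$

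### 6.1 Directions in which the penalty does not increase

If $Df^0$ has sign pattern $q$, the directional derivative of $\|D\cdot\|_1$ at $f^0$ is the sublinear function
$$\Lambda(f)=\sum_{t\in S}q_tDf(t)+\|(Df)_{-S}\|_1 .$$
Fix a step $b$. Call $t\in S$ an *anchor* if $t_1-b\ge k$ and, for all $l\in[0:k]^d$, we have $t+bl\in S$ and $q_{t+bl}=(-1)^{|l|}q_t$.

**Lemma 6.1 (Compensators).** *For each anchor $t$ and each $u\in[b-1]$ there is a tensor*
$$\zeta_{t,u}=q_t\,\varpi_{t,u}\times B_{t_2,b}\times\dots\times B_{t_d,b}$$
*such that $\Lambda\big(\zeta_{t,u}\pm(\phi_{t+ue_1}-\phi_t)\big)\le0$ and*
$$|\varpi_{t,u}(j)|\le\begin{cases}C(u/\nu)^{k-1}1\{|j-t_1|\le u\},&k\le2,\\ C(u/b)^2(b/\nu)^{k-1}1\{-b\le j-t_1\le kb\},&k\ge3.\end{cases}$$
*In particular, $\|\zeta_{t,u}\|\le C(u/b)^\alpha(b/\nu)^{d\beta}$.*

*Proof.* See Appendix C.1. ∎

**Lemma 6.2 (Reduction to test tensors).** *Let $f=\sum_t\sum_{u\in[b-1]}g_{t,u}\phi_{t+ue_1}$, where $t$ runs over anchors. Suppose the $g_{t,u}$ are bounded random variables, possibly depending on $\xi$, with $\sum_ug_{t,u}=0$ for each $t$. Put $\zeta=\sum_{t,u}|g_{t,u}|\zeta_{t,u}$. Then*
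$$\mathcal R(S,q)\ge\frac{\tau^2\,(\mathbb E\langle\xi,Pf\rangle)^2}{2\,\mathbb E(\|f\|^2+\|\zeta\|^2)} .$$

*Proof.* See Appendix C.2. ∎

### 6.2 A family of test tensors

On the torus $[0,1)^d$, let $\mathcal B$ be the $d$-fold tensor product of the Bernoulli kernel
$$1+2\sum_{l\ge1}l^{-k}\cos(2\pi lx-k\pi/2).$$
For $j\in\{1,2\}$, the mixed Sobolev class is $W_j^k=\{\mathcal B*\varphi:\|\varphi\|_{L^j}\le1\}$. Write $\mathsf N$ for covering numbers, and put
$$\mathcal E(\varepsilon)=\varepsilon^{-1/k}(\log(1/\varepsilon))^\kappa .$$

We use two results from the literature.

**(E1)** For $d\ge2$, the entropy numbers of $W_2^k$ in $L^\infty$ satisfy $e_m\asymp m^{-k}(\log m)^{k(d-1)+1/2}$. Equivalently, $\log\mathsf N(\varepsilon,W_2^k,L^\infty)\asymp\mathcal E(\varepsilon)$ for small $\varepsilon$. For $d=2$ this is due to Talagrand, Kuelbs–Li and Temlyakov; see the introduction of [15]. For general $d$ it is proved in the preprint [4].

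**(E2)** For a compact operator $T$ with values in a Hilbert space, $e_{Cm}(T^*)\le Ce_m(T)$ and $e_{Cm}(T)\le Ce_m(T^*)$, with a universal $C$ [2].

Apply (E2) to convolution with $\mathcal B$, viewed as a map $L^1\to L^2$. Its adjoint maps the unit ball of $L^2$ onto $W_2^k$. Therefore
$$\log\mathsf N(\varepsilon,W_1^k,L^2)\asymp\mathcal E(\varepsilon).\tag{4}$$

Only the lower bounds in Theorems 3.1 and 3.3 use (4). If one uses the classical entropy of $W_2^k$ in $L^2$ instead (see [15]), the same proofs give those bounds with $d-1$ in place of $\kappa$. So [4] is needed only for the term $1/(2k)$ in $\kappa$ when $d\ge3$.

**Lemma 6.3 (Test tensors on a block).** *Let $\varepsilon\le c$, and let $J\ge\varepsilon^{-(3d+2)}$ and $b_1,\dots,b_d$ be positive integers. Consider a block $x^0+\prod_i[0:Jb_i-1]\subseteq I$, with relative volume $v=J^d\prod_ib_i/n$. There is a family $\mathcal F$ of tensors supported in the block, depending on $x^0$ only by translation, with the following properties.*

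*(i) $\log|\mathcal F|\asymp\mathcal E(\varepsilon)$. For distinct $f,f'\in\mathcal F$, we have $\|f\|\le C\varepsilon$ and $\|f-f'\|\ge\varepsilon/2$.*

*(ii) Each $f$ is a linear combination of the $\phi_x$ with $x$ in the block and $x_i\equiv x_i^0\pmod{b_i}$. The coefficients sum to zero on each line.*

*(iii) $\|Df\|_1\le Cv^{-\beta}$, and each line contributes at most $C\varepsilon^{-3d}J^{1-d}v^{-\beta}$ to this norm.*

*Proof.* See Appendix C.3. ∎

We also use the following fact, proved in Appendix A. If $f$ is supported in a box with at most $\vartheta\nu$ points on each side, then
$$\|f-Pf\|\le C\sqrt\vartheta\,\|f\| .\tag{5}$$

### 6.3 Proof of the lower bound in Theorem 3.1

Let $m$ and $b$ be the parameters of the grid. Both are large by assumption. Every grid point whose indices are all at most $m-k$ is an anchor. Put
$$J=\lfloor\min\{m,b\}^{1/(2d)}\rfloor,\quad \varepsilon=J^{-1/(3d+2)},\quad K=\lfloor J^{d-1}\varepsilon^{1/k}\rfloor,\quad \Theta=KJ^{1-d}.$$
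Then $\Theta\asymp\varepsilon^{1/k}$, $K\ge\varepsilon^{-3d}$ and $KJ\le\sqrt b$.

**The blocks.** For $k\le2$, let $\mathcal L$ be the set of integers $l$ with $\sqrt b\le2^l\le b/4$. For $k\ge3$, keep only the largest such $l$. In both cases $|\mathcal L|\asymp L$.

Take a first coordinate $t_1$ of an anchor and a level $l\in\mathcal L$. Put $b'=\lfloor2^l/(KJ)\rfloor$. In the slab $2^l\le x_1-t_1<2^{l+1}$, place $K$ disjoint layers of width $Jb'$.

For each layer, draw an independent uniform offset $o\in[0:J-1]^{d-1}$. Place in the layer blocks with steps $(b',b,\dots,b)$. In coordinates $2,\dots,d$, their corners are the grid points with indices $o+Jj$, where $j\in[\lfloor m/(2J)\rfloor]^{d-1}$.

All these blocks are disjoint, and their number is
$$Z\asymp mLK(m/J)^{d-1}=sL\Theta .$$

**The test tensor.** In each block, choose the member of the family of Lemma 6.3 that has the largest inner product with $\xi$. Let $f$ be the sum of the chosen tensors. By Lemma 6.3(ii), $f$ has the form required in Lemma 6.2.

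By Sudakov's inequality, each block contributes at least $c\varepsilon\sqrt{\mathcal E(\varepsilon)}$ to $\mathbb E\langle\xi,f\rangle$. By (5) and the Gaussian maximal inequality, inserting $P$ changes this contribution by at most $C\sqrt{J/m}\,\varepsilon\sqrt{\mathcal E(\varepsilon)}$. Since $J/m$ is small,
$$\mathbb E\langle\xi,Pf\rangle\ge cZ\varepsilon\sqrt{\mathcal E(\varepsilon)},\qquad \|f\|^2\le CZ\varepsilon^2 .\tag{6}$$

**The compensator.** Let
$$X_{t,l}=\sum_{2^l\le u<2^{l+1}}|g_{t,u}|,\qquad v_l=2^lb^{d-1}/n .$$
A block of level $l$ has relative volume $v\asymp v_l/\Theta$. The variable $X_{t,l}$ is a sum of $K$ independent nonnegative terms, one for each layer.

Because of the offset, the position of the line through $t$ relative to the blocks is uniform modulo $J$. The law of the chosen member does not depend on where its block lies. By Lemma 6.3(iii), each term therefore has mean at most $CJ^{1-d}v^{-\beta}$ and is bounded by $C\varepsilon^{-3d}J^{1-d}v^{-\beta}$. As $K\ge\varepsilon^{-3d}$,
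$$\mathbb EX_{t,l}^2\le C(KJ^{1-d}v^{-\beta})^2\le C\Theta^{2k+1}v_l^{-2\beta}.$$

Put $\zeta_t=\sum_u|g_{t,u}|\zeta_{t,u}$. Lemma 6.1 and (3) give
$$\|\zeta_t\|^2\le C\sum_{l,l'\in\mathcal L}2^{-|l-l'|/2}X_{t,l}v_l^\beta\,X_{t,l'}v_{l'}^\beta\le C\sum_{l\in\mathcal L}X_{t,l}^2v_l^{2\beta}.$$
For $k\le2$, the first inequality holds because the normalized indicators of the sets $\{|j-t_1|\le2^{l+1}\}$ have inner products at most $C2^{-|l-l'|/2}$. For $k\ge3$ there is a single level, with $2^l\asymp b$.

The supports of the $\zeta_t$ have bounded overlap. Hence
$$\mathbb E\|\zeta\|^2\le CsL\Theta^{2k+1}\le CZ\varepsilon^2 .$$
Lemma 6.2 and (6) now yield
$$\mathcal R(S,q)\ge c\tau^2Z\mathcal E(\varepsilon)\ge c\tau^2sL(\log(1/\varepsilon))^\kappa .$$
Finally, $\log(1/\varepsilon)\asymp\log\min\{s,n/s\}$. ∎

### 6.4 Proof of the lower bound in Theorem 3.2

We use small checkerboards whose first coordinates are staggered. Put
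$$b=\Big\lfloor\frac{\nu}{2(k+3)m}\Big\rfloor,\quad b_0=\Big\lfloor\frac b{m^{d-1}}\Big\rfloor,\quad J=\lfloor m^{(d-1)\alpha/k}\rfloor,\quad b'=\Big\lfloor\frac{b_0}{(k+1)J}\Big\rfloor .$$
Since $\nu\ge Cs^2$, we have $b'\ge1$ and $b'/\nu\asymp(m^dJ)^{-1}$.

Let $\iota:[0:m-1]^{d-1}\to[0:m^{d-1}-1]$ be a bijection. For each $j\in[0:m-1]^d$, take the anchor
$$t=\lceil\nu/4\rceil(1,\dots,1)+(k+3)bj+b_0\,\iota(j_2,\dots,j_d)\,e_1 .$$
Let $S$ consist of the points $t+bl$ with $l\in[0:k]^d$, carrying the signs $(-1)^{|l|}$. These points lie in $[\nu/4,3\nu/4]^d$ and are at mutual sup-distance at least $b$. So $S$ is $c$-separated. The windows $(t_1,t_1+b_0]$ of the $m^d$ anchors are pairwise disjoint.

For each anchor, consider the $J$ tensors
$$B_{x,b'}\times\phi_{t_2}\times\dots\times\phi_{t_d},\qquad x=t_1+1+(k+1)b'i,\quad i\in[0:J-1].$$
These $m^dJ$ tensors have disjoint supports. Their norms are at most $C\gamma$, where $\gamma=(b'/\nu)^\beta$.

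Each such tensor $f'$ also satisfies $\|Pf'\|\ge c\gamma$. To see this, let $w$ be the product of the bumps $\chi$ of Appendix B.1, centred at $(x,t_2,\dots,t_d)$, with radii $b',\lfloor\nu/8\rfloor,\dots,\lfloor\nu/8\rfloor$. By the estimates there,
$$1=w\cdot Df'=\langle D^*w,Pf'\rangle\le C\gamma^{-1}\|Pf'\| .$$

Let $f$ be the sum of all these tensors $f'$, each multiplied by the sign of $\langle\xi,Pf'\rangle$. Then
$$\mathbb E\langle\xi,Pf\rangle\ge cm^dJ\gamma,\qquad \|f\|^2\le Cm^dJ\gamma^2 .$$
For each anchor, $\sum_u|g_{t,u}|=2^kJ$, and only $u\le b_0$ occur. Compensators of different anchors have disjoint supports. By Lemma 6.1 and the choice of $J$,
$$\|\zeta\|^2\le Cm^dJ^2m^{-2\alpha(d-1)}m^{-2d\beta}\le Cm^dJ\gamma^2\cdot J^{2k}m^{-2\alpha(d-1)}\le Cm^dJ\gamma^2 .$$
Lemma 6.2 gives $\mathcal R(S,q)\ge c\tau^2m^dJ$, which is the claim. ∎

## 7 Minimax $\ell^1$-rates

We prove Theorem 3.3.

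**Upper bound.** Apply Theorem 5.1 with $S=\emptyset$, $g=Pf^0$ and
$$N=C'(V/\tau)^{2/(2k+1)}(\log n)^{(2-d)/(2k+1)}.$$
For large $C'$, the condition $\lambda\ge C_0\tau\mu(N)$ holds. Both $\lambda V$ and $\tau^2N(\log eN)^{d-1}$ have order $r_n$. Integrating over $\delta$ gives the bound in expectation.

**Lower bound.** Let $\varepsilon=n^{-1/(2d(3d+2))}$ and $\gamma=c_1\tau\sqrt{\mathcal E(\varepsilon)}/\varepsilon$, with $c_1$ small. Choose an integer $m$ such that
$$Z=m^d\asymp\Big(\frac{V\varepsilon}{\tau\sqrt{\mathcal E(\varepsilon)}}\Big)^{2/(2k+1)}.$$
For large $n$ this is possible, and $Z\le n^{1/3}$.

By (5), there is a cube in $I$ with side $\asymp\nu$ such that $\|Pf\|\ge\|f\|/2$ for all $f$ supported in it. Place in this cube $Z$ disjoint blocks with unit steps and side $J\asymp\nu/m$. For large $n$ we have $J\ge\varepsilon^{-(3d+2)}$.

In each block, draw a member of the family of Lemma 6.3 uniformly and independently. Let $f^0$ be $\gamma$ times their sum. For small $c_1$,
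$$\|Df^0\|_1\le C\gamma Z^{1+\beta}\le V .$$

Within a block, the Kullback–Leibler divergences are at most $Cc_1^2\mathcal E(\varepsilon)$, and the hypotheses are $\gamma\varepsilon/2$ apart. Fano's inequality gives a Bayes risk of at least $c\gamma^2\varepsilon^2$ for that block. The blocks are independent, so the Bayes risk for $f^0$ is at least
$$c\tau^2Z\mathcal E(\varepsilon)\asymp r_n .$$

An estimator of $Pf^0$ yields an estimator of $f^0$ with at most twice the error. Indeed, project it on the image under $P$ of the tensors supported in the cube, and invert $P$ there. This proves the lower bound. ∎

## 8 Denoising the whole tensor

The ANOVA decomposition of [12] carries the upper bounds over to $f^0$. In each coordinate $i$, take an orthonormal basis $\pi_{i,1},\dots,\pi_{i,k}$ of the polynomials of degree less than $k$.

For $U\subseteq[d]$ and $l\in[k]^{[d]\setminus U}$, take the inner product of $Y$ with $\pi_{i,l_i}$ along every coordinate $i\notin U$. The result is a $|U|$-dimensional tensor with i.i.d. errors of variance $\sigma^2/\prod_{i\notin U}n_i$. Its value of $\tau$ is thus unchanged. The $|U|$-dimensional margins of these tensors represent, isometrically, $(k+1)^d$ orthogonal components of $Y$.

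Apply trend filtering to each component with $U\ne\emptyset$, and leave the other $k^d$ unpenalized. The squared errors add. With probability at least $1-(k+1)^d\delta$, the squared error for $f^0$ is therefore at most the sum of the right-hand sides of Theorem 5.1 for the penalized components, plus $C\tau^2\log(e/\delta)$.

## 9 Conclusion

Vitali trend filtering is adaptive for every order and dimension. On regular grids its risk is linear in the number of jumps, up to logarithms that we determine. Separation alone does not give a linear rate when $d\ge2$, because the alignment of the jumps also matters.

Three limitations remain. As in [12], the best tuning parameter depends on the active set. The lower bounds in Theorems 3.1 and 3.2 concern this estimator, not all estimators. In Theorem 3.2 we match the power of $s$ but not the logarithms.

## Appendix A. Proofs of Section 4 and of (5)

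A polynomial $\pi$ of degree less than $k$ on an integer interval $E$ satisfies
$$\max_E\pi^2\le C|E|^{-1}\sum_E\pi^2 .\tag{7}$$
This is trivial for bounded $|E|$. For large $|E|$ it follows by rescaling, from Riemann sums and the equivalence of norms on polynomials.

**Proof of Lemma 4.1.** First let $d=1$. For $r<k$,
$$\Delta^r\phi_x(j)=(-1)^rn^{1-k}\binom{j-x+k-r-1}{k-r-1}1\{j\ge x\},$$
while $\Delta^k\phi_x=(-1)^kn^{1-k}1_{\{x\}}$. On an interval $E$ that does not contain $x$, these are polynomials of degree less than $k$. So $Q_E$ annihilates them.

The intervals of levels $a$ and $a+1$ have $\asymp n2^{-a}$ points. For $r<k$, the entries of $\Delta^r\phi_x$ on the level-$a$ interval containing $x$ are at most $Cn^{1-k}(n2^{-a})^{k-r-1}$ in absolute value. Its restriction to that interval thus has norm at most $C2^{-a\beta}(2^a/n)^r$.

For $r=k$, (7) gives
$$\|Q_a1_{\{x\}}\|^2\le\|\Pi_{a+1}1_{\{x\}}\|^2\le C2^a/n^2,$$
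which yields the same bound. Taking products proves (i).

For $r\le k-1$, the entries of $n^r\Delta^r\phi_x$ are bounded. They are Lipschitz in $x/n$ if $r<k-1$, and equal to $\pm1\{j\ge x\}$ if $r=k-1$. This proves (ii) for $d=1$. For general $d$, change one coordinate at a time. ∎

**Proof of (5).** The norm $\|f-Pf\|$ is at most the sum over $i$ of the norms of the projections of $f$ on polynomials in coordinate $i$. If a vector $g$ is supported on at most $\vartheta\nu$ points, then (7) gives $|\langle g,\pi\rangle|\le C\sqrt\vartheta\|g\|\|\pi\|$. Apply this to each fibre of $f$. ∎

## Appendix B. Proofs of Section 5

### B.1 Proof of Lemma 5.4

Let $\chi(y)=(1-y^2)_+^k$ and $\omega(y)=(1-|y|^\alpha)\chi(y)$. As in [12], we average products:
$$w(x)=\sum_{t\in S}\frac{q_t}d\sum_{i=1}^d\omega\Big(\frac{x_i-t_i}{b_{t,i}}\Big)\prod_{l\ne i}\chi\Big(\frac{x_l-t_l}{b_{t,l}}\Big).$$
The term indexed by $t$ is supported in $R_t$. It equals $q_t$ at $t$, and on $R_t$ its absolute value is at most $1-\rho^\alpha/d$.

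Both $\chi$ and $\omega$ have absolutely continuous derivatives of order $k-1$. For such a function $F$, the $k$th difference of $j\mapsto F(j/b)$ is bounded by
$$b^{1-k}\int_{j/b}^{(j+k)/b}|F^{(k)}| .$$
The function $\chi^{(k)}$ is bounded, and so is $\omega^{(k)}$ when $k\ge3$. When $k\le2$, we have $|\omega^{(k)}(y)|\le C|y|^{-1/2}$.

The sum of the squared $k$th differences is therefore at most $Cb^{1-2k}$, except for $\omega$ with $k\le2$, where it is at most $Cb^{1-2k}\log(eb)$.

Extend $w$ by zero to $\mathbb Z^d$. Then
$$\|D^*w\|^2=n^{2k-1}\sum_{j\in\mathbb Z^d}\big(\Delta^{(k,\dots,k)}w(j)\big)^2 .$$
Each difference involves at most $(k+1)^d$ boxes, and each product contains only one factor $\omega$. Hence $\|D^*w\|^2\le CL\Gamma^2$. ∎

### B.2 Proof of Lemma 5.5

Each $Q_E$ has rank at most $k^d$, so it suffices to count the selected cells.

Fix a shape with $\delta_a<1$. For each selected cell there are $i$ and $t$ such that
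$$2^{-a_i}\le\delta_ah_{t,i}\tag{8}$$
and the $i$th side of the cell meets $[t_i-\delta_ab_{t,i},\,t_i+\delta_ab_{t,i}]$.

Fix $i$ and a value $y$ of $t_i$, and let $h=\max_{t:\,t_i=y}h_{t,i}$. If (8) holds for some such $t$, the number of possible $i$th sides is at most
$$2\delta_ah2^{a_i}+2\le4\delta_ah2^{a_i}.$$
Summing over $y$ and $i$, at most $4dH\delta_a2^{|a|}$ cells of shape $a$ are selected. Since $H\delta_a=(M2^{-|a|})^\theta$, every shape contributes at most
$$C2^{|a|}\min\{1,(M2^{-|a|})^\theta\}$$
cells.

If $k\ge3$, then $\theta>1$, and the sum over $a$ is at most $CM(\log eM)^{d-1}$.

If $k\le2$, then $\theta=1$, and each shape contributes at most $CM$ cells. The shapes with $\delta_a\ge1$ contribute at most $CN(\log eN)^{d-1}$ in total. For the other shapes, and for any $k$, (8) implies
$$|a|-a_i\le\log_2N,\qquad n_i/b_{\max}\le2^{a_i}<n_i .\tag{9}$$
Here we used $\delta_a\le N2^{-|a|}$ and $h_{t,i}\le1$. For $k\le2$, at most $CL(\log eN)^{d-1}$ shapes satisfy (9) for some $i$. ∎

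### B.3 Taylor remainders

Fix $t\in S$ and $0<\varrho\le1$. Let $R=\{x\in R_t:\rho(x)\le\varrho\}$ and
$$\psi_x=\phi_x-\sum_{|r|\le p}\prod_i\binom{x_i-t_i}{r_i}\,\Delta^r\phi_t .$$
By construction $A\psi_x=A\phi_x$. We claim that, for $x,x'\in R$ and $u_a=\varrho/\eta_{a,t}$,
$$\|Q_a\psi_x\|\le C2^{-\beta|a|}\min\{u_a^p,u_a^{p+1}\},\tag{10}$$
$$\|\psi_x-\psi_{x'}\|\le C\varrho^{p+1/2}\max_i\Big(\frac{|x_i-x_i'|}{\varrho b_{t,i}}\Big)^{1/2}.\tag{11}$$

For a linear map $T$, put
$$m_j=\max_{|r|=j}\ \max_{x\in R}\ \|T\Delta^r\psi_x\|\prod_i(\varrho b_{t,i})^{r_i}.$$
We have $\Delta^r\psi_t=0$ for $|r|\le p$. Every point of $R$ can be reached from $t$, inside $R$, with at most $\varrho b_{t,i}$ steps in direction $i$. Hence $m_j\le d\,m_{j+1}$ for $j\le p$. Moreover,
$$\Delta^r\psi_x=\Delta^r\phi_x-\Delta^r\phi_t\quad(|r|=p),\qquad \Delta^r\psi_x=\Delta^r\phi_x\quad(|r|=p+1).$$

Take $T=Q_a$. Since $p+1\le k$, Lemma 4.1(i) gives $m_j\le C2^{-\beta|a|}u_a^j$ for $j\in\{p,p+1\}$. This proves (10).

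For $p=0$, (11) follows directly from Lemma 4.1(ii). For $p\ge1$, let $T$ be the identity. Lemma 4.1(ii) gives $m_p\le C\varrho^{p+1/2}$, so $m_1\le C\varrho^{p+1/2}$. Sum first differences along a monotone path from $x$ to $x'$. Since the ratios in (11) are at most $2$, this proves (11).

### B.4 Proof of Lemma 5.6

Let $A_a$ be the sum of the $Q_E$ over the unselected cells of shape $a$. Then
$$\|Af\|^2\le\sum_{a:\,\delta_a<1}\|A_af\|^2 .$$
For $x$ outside the boxes, Lemma 4.1(i) gives
$$\|A\phi_x\|^2\le C\sum_{2^{|a|}>N}2^{-2\beta|a|}\le CN^{-2\beta}(\log eN)^{d-1}.$$
For $x\in S$, we have $A\phi_x=0$.

Now let $x\in R_t\setminus\{t\}$ and $\varrho=\rho(x)$. We bound $\sum_a\|A_a\psi_x\|^2$. Group the shapes by a coordinate $i$ attaining the minimum in $\eta_{a,t}$ and by the remaining levels $a'=(a_l)_{l\ne i}$.

**Shapes with $\eta_{a,t}\le\delta_a<1$.** The cell containing $t$ is selected, so $A_a\psi_x=A_a\phi_x$. This vanishes if $\varrho\le\delta_a$. Otherwise its squared norm is at most $CN^{-2\beta}\delta_a^{2\alpha}$, where $\delta_a<\varrho$.

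Within a group, the sum over $a_i$ is geometric and at most $CN^{-2\beta}\varrho^{2\alpha}$. By (9), there are at most $C(\log eN)^{d-1}$ groups.

**Shapes with $\delta_a<\eta_{a,t}$.** Put
$$y_a=\frac{\delta_a}{\eta_{a,t}}=h_{t,i}\,2^{-(\theta-1)a_i}(N2^{-|a'|})^\theta<1 .$$
By (10),
$$\|A_a\psi_x\|^2\le CN^{-2\beta}\varrho^{2\alpha}\,y_a^{2\alpha}\min\{u_a^{2p-2\alpha},u_a^{2p+2-2\alpha}\}.$$

If $k\ge3$, then $p=\alpha$, so the minimum is at most $1$. In this case $y_a$ decreases geometrically in $a_i$.

If $k\le2$, then $y_a$ does not depend on $a_i$. The minimum is $\min\{u_a^{-1},u_a\}$ with $u_a=\varrho h_{t,i}2^{a_i}$, and its sum over $a_i$ is bounded.

In both cases a group contributes at most
$$CN^{-2\beta}\varrho^{2\alpha}\min\{1,N2^{-|a'|}\}^{2\beta}.$$
The sum over $i$ and $a'$ is at most $CN^{-2\beta}\varrho^{2\alpha}(\log eN)^{d-1}$. ∎

### B.5 Proof of Lemma 5.7

Let $T_0=\{A\phi_x:x\in I\setminus\bigcup_tR_t\}$. For $t\in S$ and $l\ge0$, let
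$$T_{t,l}=\{2^{l\alpha}A\phi_x:\ x\in R_t,\ 2^{-l-1}<\rho(x)\le2^{-l}\}.$$
The set $T_{t,l}$ is empty unless $2^l\le b_{\max}$. By Lemma 5.6, all elements of these sets have norm at most $CN^{-\beta}(\log eN)^{(d-1)/2}$. By Lemma 4.1(ii) and (11), each set is covered by $(1+C/\varepsilon)^{2d}$ balls of radius $\varepsilon$.

For $k\ge3$ we have $p+1/2=\alpha+1/2$. Then (11), with $x'=t$, shows that $T_{t,l}$ lies within $C2^{-l/2}$ of the origin. So $\bigcup_lT_{t,l}$ is covered by $(1+C/\varepsilon)^{2d+1}$ balls of radius $\varepsilon$. In this case we merge the sets belonging to the same $t$.

For every $k$ we are left with $n_0\le1+CLs$ sets. Dudley's entropy bound gives, for each such set $T$,
$$\mathbb E\max_{f\in T}|\langle\xi,f\rangle|\le C\mu(N).$$
By Markov's inequality, the event $\{\max_{f\in T}|\langle\xi,f\rangle|\le2C\mu(N)\}$ has probability at least $1/2$.

The Gaussian correlation inequality [14] states that the centred Gaussian measure of an intersection of closed symmetric convex sets is at least the product of their measures. Hence, for a suitable $C_1$,
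$$\mathbb P(A\xi\in\mathcal K)\ge2^{-n_0}.$$

The function $G=\operatorname{dist}(A\xi,\mathcal K)$ is 1-Lipschitz in $\xi$. Gaussian concentration gives
$$2^{-n_0}\le\mathbb P(G=0)\le e^{-(\mathbb EG)^2/2}.$$
Therefore
$$\mathbb E\operatorname{dist}(P\xi,\mathcal K)\le\sqrt{\dim\mathcal V}+\sqrt{2n_0}.$$
By concentration again, $\operatorname{dist}(P\xi,\mathcal K)$ exceeds its mean by more than $\sqrt{2\log(1/\delta)}$ with probability at most $\delta$. Lemma 5.5 completes the proof. ∎

## Appendix C. Proofs of Section 6

### C.1 Proof of Lemma 6.1

Write $B=B_{t_2,b}\times\dots\times B_{t_d,b}$ and $\varpi=\phi_{t_1+u}+\phi_{t_1-u}-2\phi_{t_1}$. Consider
$$D\big(q_t\varpi\times B\pm(\phi_{t+ue_1}-\phi_t)\big).$$
It is supported on the lines through the points $t'=t+bl$ with $l\in[0:k]^d$ and $l_1=0$. On such a line, only the entries at $t'$ and $t'\pm ue_1$ can be nonzero. These three entries sum to zero, and the outer two either vanish or have the sign $q_{t'}$. So each line contributes at most zero to $\Lambda$.

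For $x\le j$, the value $\phi_x(j)$ is a polynomial in $x$ of degree $k-1$. If $k\le2$, it follows that $\varpi$ vanishes outside $[t_1-u,t_1+u]$. Inside this interval it is bounded by $C(u/\nu)^{k-1}$. We take $\varpi_{t,u}=\varpi$.

Let $k\ge3$. Lagrange interpolation gives numbers $c_0,\dots,c_{k-1}$, with $|c_l|\le C(u/b)^2$, such that
$$\pi(t_1+u)+\pi(t_1-u)-2\pi(t_1)=\sum_lc_l\,\pi(t_1+lb)$$
for every polynomial $\pi$ of degree less than $k$. Take
$$\varpi_{t,u}=\varpi-\sum_lc_l\phi_{t_1+lb}-2^{-k}\Big(\sum_l|c_l|\Big)B_{t_1,b}.$$

After taking the tensor product with $q_tB$, the second term has $\Lambda$-value at most $2^{k(d-1)}\sum_l|c_l|$. The third has $\Lambda$-value exactly $-2^{k(d-1)}\sum_l|c_l|$, because $t$ is an anchor. Sublinearity gives the required inequality for $\Lambda$.

The interpolation identity shows that $\varpi_{t,u}$ vanishes outside $[t_1-b,t_1+kb]$. On that interval,
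$$|\varpi(j)|\le u^2\max_{|x-t_1|\le u}|\Delta^2\phi_x(j)|\le C(u/b)^2(b/\nu)^{k-1}.$$
The other two terms obey the same bound. ∎

### C.2 Proof of Lemma 6.2

Let
$$G(\xi)=\sup\{\langle\xi,Pz\rangle:\ \Lambda(z)\le0,\ \|z\|\le1\}.$$
Take $f^0=T\sum_tq_t\phi_t$ with $T>0$. There is $c_n>0$, independent of $T$ and $\lambda$, such that $\|\hat f-Pf^0\|<c_nT$ forces $\operatorname{sign}D\hat f=q$ on $S$.

In that case $\hat w=q$ on $S$, so $\langle D^*\hat w,z\rangle\le\Lambda(z)$ for all $z$. Then (1) gives $\|\hat f-Pf^0\|\ge\tau G(\xi)$. Consequently
$$\inf_\lambda\|\hat f_\lambda-Pf^0\|\ge\min\{c_nT,\tau G(\xi)\}.$$
Letting $T\to\infty$ yields $\mathcal R(S,q)\ge\tau^2\,\mathbb EG^2$.

Since $\sum_ug_{t,u}=0$, we can write $f=\sum_{t,u}g_{t,u}(\phi_{t+ue_1}-\phi_t)$. Lemma 6.1 and sublinearity give $\Lambda(\zeta\pm f)\le0$. Hence
$$2\langle\xi,Pf\rangle=\langle\xi,P(\zeta+f)\rangle+\langle-\xi,P(\zeta-f)\rangle\le\big(G(\xi)+G(-\xi)\big)\big(\|f\|+\|\zeta\|\big).$$
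The same bound holds with $-f$ in place of $f$. Take expectations and apply the Cauchy–Schwarz inequality. ∎

### C.3 Proof of Lemma 6.3

**A family of functions.** By (4), $W_1^k$ contains $\exp(c\mathcal E(\varepsilon))$ functions that are $2\varepsilon$ apart in $L^2$. For a large constant $C'$, it is also covered by $\exp(c\mathcal E(\varepsilon)/2)$ balls of radius $C'\varepsilon$. One of these balls contains at least $\exp(c\mathcal E(\varepsilon)/2)$ of the functions. Keep that many, rounded up, and subtract one of them from all.

Each resulting function $F$ satisfies
$$\|F\|_{L^2}\le C\varepsilon,\qquad \|F\|_{L^\infty}\le C,\qquad \|\partial^rF\|_{L^1}\le C\quad(r\in[0:k]^d).$$

Mollify at scale $\varepsilon^3$. This changes $F$ by at most $C\varepsilon^3$ in $L^1$, hence by at most $C\varepsilon^{3/2}$ in $L^2$. Afterwards $\|\partial^rF\|_{L^\infty}\le C\varepsilon^{-3d}$ for $r\in[0:k]^d$.

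Next replace $F$ by $2^d\chi_0(x)F(4x)$. Here $\chi_0$ is a fixed smooth function that equals $1$ on $[3/8,5/8]^d$ and is supported in $[1/4,3/4]^d$. The upper bounds persist up to constants, and the functions are at least $\varepsilon$ apart in $L^2$.

**Discretization.** To each $F$ associate the tensor
$$f=v^{-1/2}(v/J^d)^{1-k}\sum_{j\in\mathbb Z^d}F(j/J)\ B_{x_1^0+j_1b_1,\,b_1}\times\dots\times B_{x_d^0+j_db_d,\,b_d}.$$
Since $J>4k$, its support and its knots lie in the block. The coefficients of each B-spline sum to zero. This gives (ii).

By the partition of unity in (3), on the sub-block with index $j$ the tensor $v^{1/2}f$ differs from $F(j/J)$ by at most
$$C\varepsilon^{-3d}/J\le C\varepsilon^2 .$$
The same bound holds for $F-F(j/J)$ on the cube $(j+[0,1]^d)/J$. Hence $\big|\,\|f\|-\|F\|_{L^2}\big|\le C\varepsilon^2$, and likewise for the difference of two members. This gives (i).

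Finally, the coefficient of $f$ at the knot with index $j$ is $v^{-\beta}J^{d(k-1)}$ times the mixed $k$th backward difference of $F$ with step $1/J$. Its absolute value is therefore at most
$$v^{-\beta}\int_{(j-[0,k]^d)/J}\big|\partial^{(k,\dots,k)}F\big| .$$
Summing over all $j$, with the $L^1$ bound, gives the first claim of (iii). Summing over one line, with the $L^\infty$ bound, gives the second. ∎
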